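\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tcolorbox}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mainbox}[1]{\begin{tcolorbox}[boxrule=0.3pt,left=2pt,right=2pt,top=2pt,bottom=2pt]#1\end{tcolorbox}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Lie brackets and the regularising effect]{Heterogeneous degenerate parabolic equations -- Lie brackets and the regularising effect}
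\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a quasilinear degenerate parabolic equation with variable coefficients regularises its entropy solutions. For real analytic coefficients, three properties are equivalent: bounded sets of solutions are precompact; they are bounded in a fractional Sobolev space; and the drift, the diffusion fields and the derivative in the state variable satisfy H\"ormander's bracket condition at one point. This criterion contains the non-degeneracy condition of Lions, Perthame and Tadmor and H\"ormander's condition for linear equations, and it covers equations which satisfy neither.

For smooth coefficients, brackets of weight $r$ give the endpoint regularity $B^{1/r}_{1,\infty}$ and a local maximum estimate. We also obtain Sobolev regularity when the flux is discontinuous and the diffusion depends on space and time. The proofs rest on an $L^1$ estimate for individual commutators, which holds without any bracket condition.
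\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^{d+1}$ be open, with points $z=(t,x)$, and let $\Lambda\subseteq\R$ be an open interval. We study bounded entropy solutions, with values in $\Lambda$, of
\begin{equation}\label{eq}
\pa_t u+\Div_x\bigl(\ff(z,u)\bigr)=\Div_x\bigl(a(z,u)\nabla_x u\bigr)+g(z).
\end{equation}
Except in Section \ref{sec:rough}, our assumptions are the following:
\begin{itemize}
\item[a)] $\ff\in C^\infty(\Omega\times\Lambda;\R^d)$, and we write $f=\pa_\lambda\ff$;
\item[b)] $a=\sum_{j=1}^n\sigma_j\otimes\sigma_j$ with $\sigma_j\in C^\infty(\Omega\times\Lambda;\R^d)$. The rank and the kernel of $a$ may vary with $(z,\lambda)$.
\end{itemize}

Such equations model multiphase flow in porous media, sedimentation and nonlinear kinetic diffusion. They include scalar conservation laws, whose solutions form shocks, and linear transport equations, which carry every oscillation along undamped. Many of them nevertheless have a \emph{regularising effect}: a bound in $L^\infty$ alone implies strong compactness, and even fractional differentiability. Our question is which equations have this property.

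The standard sufficient condition is due to Lions, Perthame and Tadmor \cite{LPT}. For $\xi=(\xi_0,\xi')\in\R^{d+1}$ put
\[
\mathcal L(z,\lambda,\xi)=|\xi_0+\langle f(z,\lambda),\xi'\rangle|^2+\langle a(z,\lambda)\xi',\xi'\rangle .
\]
The non-degeneracy condition reads:
\begin{itemize}
\item[c)] for a.e.\ $z$ and every $\xi\ne0$, the set $\{\lambda:\mathcal L(z,\lambda,\xi)=0\}$ is negligible.
\end{itemize}
Its quantitative form asks that, locally in $(z,\lambda)$,
\begin{equation}\label{quant}
\meas\{\lambda:\mathcal L(z,\lambda,\xi)\le\delta\}\le C\delta^\alpha,\qquad |\xi|=1,\ \delta>0 .
\end{equation}

Compactness under c) is known in considerable generality. See \cite{Ger,Pan} for first order equations and \cite{EMM} for diffusion independent of $z$. The fully heterogeneous case was treated by Erceg and Mitrovi\'c \cite{EM}, whose paper is our starting point. Sobolev regularity for degenerate parabolic equations was obtained in \cite{TT,GH,EM} for coefficients independent of $z$. Among these, \cite{EM} needs only \eqref{quant}, and it gives an exponent of order $\alpha^2$ which decreases with the dimension. For first order equations with a variable drift, quantitative averaging lemmas are proved in \cite{EKM,AGV}.

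Conditions c) and \eqref{quant} look at the coefficients frozen at one point. When the coefficients are constant, little is lost by this, because a whole interval of degenerate states produces undamped plane waves. When they vary, c) is far from necessary. It fails at every point for Kolmogorov's equation, which is hypoelliptic. It also fails at every point for two-phase flow with gravity in three dimensions, where there is no diffusion to appeal to.

We replace c) by a condition on the vector fields
\begin{equation}\label{fields}
X_0=\pa_t+f\cdot\nabla_x,\qquad X_j=\sigma_j\cdot\nabla_x\quad(1\le j\le n),\qquad X_{n+1}=\pa_\lambda
\end{equation}
in the space of the variables $p=(z,\lambda)$. For a word $I=(i_1,\dots,i_k)$ let
\[
X_I=[X_{i_1},[X_{i_2},\dots,[X_{i_{k-1}},X_{i_k}]\dots]] .
\]
The \emph{weight} $|I|$ is the number of letters of $I$, with the letter $0$ counted twice. Let $r(p)$ be the least $r$ for which the vectors $X_I(p)$, $|I|\le r$, span $\R^{d+2}$, and put $r(p)=\infty$ if there is no such $r$. Our first result is stated precisely and proved in Section \ref{sec:compact}.

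\mainbox{{\bf Theorem A.} Let $\Omega$ be connected and the coefficients real analytic. If $r(p)<\infty$ at one point, then entropy solutions with a common $L^\infty$ bound are locally bounded in $W^{s,1}$ for some $s>0$. If $r\equiv\infty$, then there are bounded sequences of local entropy solutions, with $g=0$, which have no subsequence converging in $L^1_{loc}$.}

Brackets of $\pa_\lambda$ with a single field $X_j$ are the $\lambda$-derivatives of $f$ and $\sigma_j$, and they reproduce the mechanism of \cite{LPT}. Brackets without $\pa_\lambda$ reproduce the mechanism of H\"ormander \cite{Hor}. Mixed brackets give a third one, in which the nonlinearity damps oscillations in some directions and the heterogeneity transfers the damping to the others. For instance, two-phase flow with gravity turns out to be regularising exactly when the horizontal velocity turns with height somewhere (Corollary \ref{twophase}). For smooth coefficients we give a sufficient condition for compactness, weaker than c), and a necessary one which is close to it.

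The second result, proved in Section \ref{sec:reg}, gives the exponent.

\mainbox{{\bf Theorem B.} Assume a), b) and $r(p)\le r$ everywhere. Then bounded entropy solutions with $g\in L^1$ satisfy
\[
\int_K|u(z+y)-u(z)|\,dz\le C|y|^{1/r}
\]
on compact sets $K$. If $g$ is bounded, then $\|(u-k)_+\|_{L^\infty}$ is locally bounded by a power of $\|(u-k)_+\|_{L^1}$, for every level $k$.}

Under \eqref{quant} this gives the exponent $2\alpha/(1+4\alpha)$ or better. For homogeneous conservation laws that is the exponent of Tadmor and Tao \cite{TT}. Here it holds at the endpoint, with variable coefficients, and with arbitrary degenerate diffusion. The integral estimate is proved for a class of quasi-solutions in which $1/r$ cannot be improved in general. We do not claim that it is optimal for entropy solutions without a source (see Remark \ref{final}).

The third result, proved in Section \ref{sec:rough}, concerns rough coefficients. It extends the regularity theorem of \cite{EM} to heterogeneous equations of the kind for which that paper proves existence.

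\mainbox{{\bf Theorem C.} Let the $\sigma_j$ be Lipschitz, and let $f$ be bounded and have some fractional regularity in $L^1$, jumps being allowed. Under \eqref{quant}, bounded quasi-solutions belong to $H^s_{loc}$, with an explicit $s>0$ which is independent of $d$ and of order $\alpha$. If the $\sigma_j$ are smooth, their brackets may be added to the symbol in \eqref{quant}.}

All three theorems come from one property of the function $\chi=\mathbf 1_{\{\lambda<u(z)\}}$. Its derivative in $\lambda$ is a measure by monotonicity. Its derivatives along $X_1,\dots,X_n$ are measures by the chain rule. The kinetic equation writes $X_0\chi$ as a measure plus derivatives of measures along $X_1,\dots,X_{n+1}$. These are the energy bounds of a H\"ormander operator, taken in $L^1$, with $\lambda$ as one more direction of diffusion. We show that they imply $X_I\chi\in B^{1/|I|-1}_{1,\infty}$ locally, for every word $I$. No spanning hypothesis enters this estimate, so it remains useful at degenerate points and when the drift is rough.

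Several ingredients have a history. The first order form of the diffusion term is the main idea of \cite{EM}. The bound on $\pa_\lambda\chi$ was exploited by Jabin and Perthame \cite{JP}, and the commutator of $\pa_\lambda$ with free transport by Bouchut \cite{Bou}. Smoothing along flows, estimating one bracket at a time, and the use of free nilpotent groups are due to H\"ormander \cite{Hor}, Kohn \cite{Koh}, and Rothschild and Stein \cite{RS}, respectively. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} proved an $L^1$ version of H\"ormander's inequality under the bracket condition. Combined with Lemma \ref{energy} below, it would give the first estimate of Theorem B with a smaller exponent. De Giorgi's iteration was applied to homogeneous conservation laws by Silvestre \cite{Sil}. We give direct proofs and do not rely on these results.

Section \ref{sec:tools} contains the definitions and tools, and Section \ref{sec:comm} the commutator estimate. Sections \ref{sec:compact}, \ref{sec:reg} and \ref{sec:rough} are devoted to Theorems A, B and C.

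\section{Kinetic formulation and nilpotent groups}\label{sec:tools}

Put $N=d+2$. We identify a vector field with its vector of coefficients, and $\Div$ without a subscript is the divergence in $p\in\R^N$. In $\Div_x\ff$ the variable $\lambda$ is held fixed. For a bounded function $u$, let $\chi_u=\mathbf 1_{\{\lambda<u(z)\}}$ and $\delta_u=-\pa_\lambda\chi_u$, so that $\int\phi\,d\delta_u=\int\phi(z,u(z))\,dz$. Throughout, $U\subseteq\Omega$ is open and $J\subset\Lambda$ is a compact interval.

We use the local kinetic form of the entropy solutions of \cite{CP,CK}.

\begin{definition}\label{entropy}
Let $g\in L^1(U)$. A measurable $u:U\to J$ is an \emph{entropy solution} of \eqref{eq} if there are $b_1,\dots,b_n\in L^2_{loc}(U)$ and a Radon measure $m\ge|b|^2\delta_u$, supported in $U\times J$, such that in $\mathcal D'(U\times\Lambda)$
\begin{gather}
X_j\chi_u=b_j\delta_u,\qquad j=1,\dots,n,\label{chain}\\
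X_0\chi_u-\sum_{j=1}^n\Div(b_j\delta_uX_j)=\pa_\lambda m+(g-\Div_x\ff)\,\delta_u .\label{kin}
\end{gather}
\end{definition}

Relation \eqref{chain} is the chain rule, and \eqref{kin} encodes the entropy inequalities. A classical solution satisfies both, with $b_j=\sigma_j(z,u)\cdot\nabla_xu$ and $m=|b|^2\delta_u$. Most of our estimates use much less than this.

\begin{definition}\label{quasi}
A measurable $u:U\to J$ is a \emph{quasi-solution} if $\chi=\chi_u$ satisfies
\begin{equation}\label{sys}
\Div(\chi X_j)=\beta_j\quad(1\le j\le n+1),\qquad
\Div(\chi X_0)=\gamma_0+\sum_{j=1}^{n+1}\Div(\gamma_jX_j)
\end{equation}
for some Radon measures $\beta_j,\gamma_j$ on $U\times\Lambda$. To a solution of \eqref{sys} we attach the measure
\[
\mu=|\chi|\,dp+\sum_{j=1}^{n+1}|\beta_j|+\sum_{j=0}^{n+1}|\gamma_j| .
\]
A family of quasi-solutions with values in $J$ is \emph{bounded} if the measures $\mu$ are uniformly bounded on compact sets.
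\end{definition}

\begin{lemma}\label{energy}
Let $u$ be an entropy solution. For $\zeta\in C_c^\infty(U)$ and $k\in\Lambda$,
\begin{equation}\label{cacc}
\int_{\{\lambda>k\}}\zeta^2\,dm\le C\int\bigl(\zeta^2+|\nabla\zeta|^2+\zeta^2|g|\bigr)(u-k)_+\,dz ,
\end{equation}
where $C$ is uniform when $k$ and the support of $\zeta$ stay in compact sets. Moreover, $u$ is a quasi-solution, and $\mu(K)\le C_K(1+\|g\|_{L^1})$ for compact $K\subset U\times\Lambda$.
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,k]$ and $\eta'\le1$. Every term of \eqref{kin} vanishes above $J$, so we may test it with $\zeta^2\eta(\lambda)$. This gives
\[
\int\zeta^2\eta'\,dm=\int\chi_u\,\eta\Div(\zeta^2X_0)\,dp
-2\sum_j\int\zeta\eta\,b_jX_j\zeta\,d\delta_u+\int\zeta^2\eta\,(g-\Div_x\ff)\,d\delta_u .
\]
The first and last terms are bounded by the right-hand side of \eqref{cacc}. Since $\eta\le\eta'\cdot(\lambda-k)_+$, the middle term is at most
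\[
\frac12\int\zeta^2\eta'|b|^2d\delta_u+C\int|\nabla\zeta|^2(u-k)_+^2\,dz .
\]
We absorb the first integral by $m\ge|b|^2\delta_u$, and let $\eta'$ increase to $\mathbf 1_{\{\lambda>k\}}$. This proves \eqref{cacc}.

System \eqref{sys} holds with
\begin{equation}\label{measures}
\begin{aligned}
&\beta_j=b_j\delta_u+\chi_u\Div_x\sigma_j,\qquad \gamma_j=b_j\delta_u\qquad(1\le j\le n),\\
&\beta_{n+1}=-\delta_u,\qquad\gamma_{n+1}=m,\qquad\gamma_0=(g-\Div_x\ff)\delta_u+\chi_u\Div_xf .
\end{aligned}
\end{equation}
The bound on $\mu$ follows from $|b|\delta_u\le\delta_u+m$ and \eqref{cacc} with $k<\min J$.
\end{proof}

Fix a smooth probability density $\vartheta$ supported in $B_{1/2}\subset\R^N$, and put $\vartheta_h=h^{-N}\vartheta(\cdot/h)$. For a distribution $\nu$ we write
\[
\nu_h=\nu*\vartheta_h,\qquad \nu^h=\nu*\vartheta_h*\vartheta_h .
\]

\begin{lemma}\label{moll}
Let $\Theta\in C_c^\infty(B_1)$ and $\Theta_h=h^{-N}\Theta(\cdot/h)$.
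\begin{itemize}
\item[i)] For a Lipschitz field $X$ and a measure $\nu$,
\[
\bigl|\Div(\nu X)*\Theta_h-X(\nu*\Theta_h)\bigr|(p)\le Ch^{-N}|\nu|(B_h(p)) .
\]
\item[ii)] Let $\int\Theta=1$, $0<s\le1$, $1\le q<\infty$ and $v\in L^q_{loc}$. Suppose that $\|\nabla(v*\Theta_h)\|_{L^q}\le Ah^{s-1}$ on a fixed neighbourhood of a compact set $K$, for all small $h$. Then $\|v(\cdot+y)-v\|_{L^q(K)}\le CA|y|^s$ for small $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference in i) equals
\begin{equation}\label{fried}
\int\bigl(X(p')-X(p)\bigr)\cdot\nabla\Theta_h(p-p')\,d\nu(p') ,
\end{equation}
which gives the bound. For ii), put $w_h=v*\Theta_h$. Then
\[
w_h-w_{h/2}=(w_h-w_h*\Theta_{h/2})+(w_{h/2}*\Theta_h-w_{h/2})
\]
has norm at most $CAh^s$ near $K$. Dyadic summation gives $\|v-w_h\|_{L^q}\le CAh^s$ near $K$, and it remains to take $h=|y|$.
\end{proof}

For the rest of this section and in the next one, $X_0,\dots,X_{n+1}$ are arbitrary smooth vector fields on an open set $\cO\subseteq\R^N$. Fix $r\ge2$. Take the free Lie algebra on generators $e_0,\dots,e_{n+1}$ of weights $2,1,\dots,1$, and let $\fg$ be its quotient by all brackets of weight greater than $r$. Denote by $e_I$ the bracket corresponding to the word $I$. The quotient imposes no relation in weights up to $r$. Hence $e_I\mapsto X_I$, $|I|\le r$, extends to a linear map $c\mapsto X_c$ on $\fg$.

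The Baker--Campbell--Hausdorff product $c\star c'$ makes $\fg$ a nilpotent group, on which Lebesgue measure is invariant on both sides. The fields
\[
L_I\phi(c)=\frac{d}{d\tau}\Big|_{\tau=0}\phi(c\star \tau e_I),\qquad
R_I\phi(c)=\frac{d}{d\tau}\Big|_{\tau=0}\phi(\tau e_I\star c)
\]
are therefore divergence free. Let $D_\rho$ be the dilation $D_\rho e_I=\rho^{|I|}e_I$, and let
\[
E_\rho(p,c)=\exp(X_{D_\rho c})\,p
\]
be the image of $p$ under the time-one flow of $X_{D_\rho c}$. It is defined and smooth for $p$ in a compact set, $c$ in a bounded set, and $|\rho|$ small.

\begin{lemma}\label{group}
\begin{itemize}
\item[i)] Every $\phi\in C_c^\infty(\fg)$ with $\int\phi=0$ can be written as $\sum_{j=0}^{n+1}L_j\phi_j$ with $\phi_j\in C_c^\infty(\fg)$.
\item[ii)] Let $|I|\le r$ and let $v$ be smooth. Uniformly for $p$ in compact sets and $c$ in bounded sets,
\begin{align}
L_I\bigl(v\circ E_\rho\bigr)&=\rho^{|I|}(X_Iv)\circ E_\rho+O\bigl(\rho^{r+1}|\nabla v|\circ E_\rho\bigr),\label{left}\\
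R_I\bigl(v\circ E_\rho\bigr)&=\rho^{|I|}X_I\bigl(v\circ E_\rho\bigr)+O\bigl(\rho^{r+1}|\nabla v|\circ E_\rho\bigr).\label{right}
\end{align}
Here $L_I$ and $R_I$ act on $c$, the field $X_I$ in \eqref{right} acts on $p$, and the constants do not depend on $v$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The function $\phi$ is the divergence of a smooth compactly supported field. Expanding this field in a frame of divergence free fields $L_I$, we get $\phi=\sum_IL_I\phi_I$. Each $L_I$ is an iterated commutator of the $L_j$, and so it is a linear combination of operators which begin with some $L_j$.

ii) The Taylor series in $\rho$ of $v(E_\rho(p,c))$ is the formal exponential of the operator $X_{D_\rho c}$ applied to $v$. Take for $v$ the coordinate functions and use the Baker--Campbell--Hausdorff formula. It shows that the smooth map
\[
E_\rho\bigl(E_\rho(p,c),c'\bigr)-E_\rho(p,c\star c')
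\]
vanishes to order $r+1$ at $\rho=0$. Its derivatives in $c$ and $c'$ are therefore $O(\rho^{r+1})$. Differentiation at $c'=0$ in the direction $e_I$ gives \eqref{left}, by the chain rule. Differentiation at $c=0$ gives \eqref{right}.
\end{proof}

\section{A commutator estimate}\label{sec:comm}

The following theorem is linear, and it assumes nothing about the span of the brackets.

\begin{theorem}\label{comm}
Let $\chi\in L^1(\cO)$ satisfy \eqref{sys} with $\mu(\cO)<\infty$. Let $r\ge2$ and let $K\subset\cO$ be compact. Then for all small $h>0$ and all $|I|\le r$,
\begin{equation}\label{main}
\|X_I\chi^h\|_{L^1(K)}\le Ch^{1/r-1}\mu(\cO).
\end{equation}
Moreover, with $\rho=h^{1/r}$, there is a smooth function $F$ such that for all $|I|\le r$
\begin{equation}\label{approx}
\|F-\chi_h\|_{L^1(K)}\le C\rho\,\mu(\cO),\qquad \|X_IF\|_{L^1(K)}\le C\rho^{1-|I|}\mu(\cO).
\end{equation}
The constant $C$ and the range of $h$ depend only on $K$, $\cO$, $r$, $n$ and bounds for the fields and their derivatives near $K$.
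\end{theorem}

\begin{proof}
The mollification at scale $h$ serves to absorb the remainders in Lemma \ref{group}. We then average over the flows, at scales $\rho$ growing from $0$ to $h^{1/r}$. Let $K'\subset\cO$ be a compact neighbourhood of $K$. Below, $h$ is small and fixed, $0<\rho\le h^{1/r}$ and $p\in K'$.

\smallskip
\noindent{\bf Step I.} For $\phi\in C_c^\infty(\fg)$ and a distribution $\nu$, define
\[
T_\rho[\phi,\nu](p)=\int_\fg\phi(c)\,\nu_h\bigl(E_\rho(p,c)\bigr)\,dc .
\]
Only finitely many functions $\phi$ will occur, and they depend only on $\fg$. Let $B\subset\fg$ be a ball containing their supports, and put
\[
\bar\mu(p)=h^{-N}\mu(B_h(p)),\qquad M_\rho(p)=\int_B\bar\mu\bigl(E_\rho(p,c)\bigr)\,dc .
\]
For fixed $c$, the map $E_\rho(\cdot,c)$ is a diffeomorphism with Jacobian close to $1$. Hence
\begin{equation}\label{M}
\int_{K'}M_\rho\,dp\le C\mu(\cO).
\end{equation}

Let $\nu$ be a measure with $|\nu|\le\mu$. Then $|\nu_h|+h|\nabla\nu_h|\le C\bar\mu$, and in particular $T_\rho[\phi,\nu]=O(M_\rho)$. Since $\rho^r\le h$, the remainders in \eqref{left} and \eqref{right} for $v=\nu_h$ are $O(\rho\,\bar\mu\circ E_\rho)$. We integrate by parts in $c$, and use \eqref{left} and Lemma \ref{moll} i). With $w_0=2$ and $w_j=1$ for $j\ge1$, this gives
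\begin{equation}\label{ibp}
T_\rho[L_j\phi,\nu]=-\rho^{w_j}\,T_\rho[\phi,\Div(\nu X_j)]+O(\rho M_\rho).
\end{equation}

\smallskip
\noindent{\bf Step II.} We claim that
\begin{equation}\label{cancel}
T_\rho[\phi,\chi]=O(\rho M_\rho)\qquad\text{whenever}\quad\int\phi=0 .
\end{equation}
By Lemma \ref{group} i), it is enough to consider $T_\rho[L_j\phi,\chi]$ with $\phi$ arbitrary. For $j\ge1$, relations \eqref{ibp} and \eqref{sys} give
\[
T_\rho[L_j\phi,\chi]=-\rho\,T_\rho[\phi,\beta_j]+O(\rho M_\rho)=O(\rho M_\rho).
\]
For $j=0$ we use \eqref{ibp} twice, first with $\nu=\chi$ and then with $\nu=\gamma_i$:
\begin{align*}
T_\rho[L_0\phi,\chi]&=-\rho^2T_\rho[\phi,\gamma_0]-\rho^2\sum_{i\ge1}T_\rho[\phi,\Div(\gamma_iX_i)]+O(\rho M_\rho)\\
&=\rho\sum_{i\ge1}T_\rho[L_i\phi,\gamma_i]+O(\rho M_\rho)=O(\rho M_\rho).
\end{align*}
This proves the claim.

\smallskip
\noindent{\bf Step III.} Fix $\psi\in C_c^\infty(\fg)$ with $\int\psi=1$, and set $F_\rho=T_\rho[\psi,\chi]$. Then $F_\rho\to\chi_h$ uniformly as $\rho\to0$. Let $\mathcal E$ be the linear vector field on $\fg$ which generates the dilations. The map $E_\rho(p,c)$ depends on $(\rho,c)$ only through $D_\rho c$, so
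\[
\rho\,\pa_\rho F_\rho=-T_\rho[\Div_c(\psi\mathcal E),\chi].
\]
By \eqref{cancel} and \eqref{M}, $\|\pa_\rho F_\rho\|_{L^1(K')}\le C\mu(\cO)$. Therefore
\[
\|F_\rho-\chi_h\|_{L^1(K')}\le C\rho\,\mu(\cO).
\]
Next, \eqref{right} and an integration by parts give
\[
\rho^{|I|}X_IF_\rho=-T_\rho[R_I\psi,\chi]+O(\rho M_\rho).
\]
Since $\int R_I\psi=0$, the right-hand side is $O(\rho M_\rho)$ by \eqref{cancel}. Thus \eqref{approx} holds on $K'$, with $\rho=h^{1/r}$ and $F=F_\rho$.

\smallskip
\noindent{\bf Step IV.} Write $\chi^h=(\chi_h-F)*\vartheta_h+F*\vartheta_h$. In the first term we let $X_I$ fall on the kernel. In the second we commute it with the convolution, using Lemma \ref{moll} i). Then
\begin{align*}
\|X_I\chi^h\|_{L^1(K)}&\le Ch^{-1}\|\chi_h-F\|_{L^1(K')}+\|X_IF\|_{L^1(K')}+C\|F\|_{L^1(K')}\\
&\le C\bigl(h^{-1}\rho+\rho^{1-r}+1\bigr)\mu(\cO).
\end{align*}
As $\rho^r=h$, this is \eqref{main}.
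\end{proof}

\begin{corollary}\label{besov}
Suppose in addition that the vectors $X_I(p)$, $|I|\le r$, span $\R^N$ for every $p\in K$. Then for small $y\in\R^N$
\[
\|\chi(\cdot+y)-\chi\|_{L^1(K)}\le C|y|^{1/r}\mu(\cO).
\]
\end{corollary}

\begin{proof}
Near $K$ we have $|\nabla\chi^h|\le C\sum_{|I|\le r}|X_I\chi^h|$. Apply \eqref{main} and Lemma \ref{moll} ii).
\end{proof}

\section{Compactness of solutions -- necessary and sufficient conditions}\label{sec:compact}

We return to the fields \eqref{fields}. Let $\cR\subseteq\Omega\times\Lambda$ be the open set on which $r(p)<\infty$. We begin with the obstruction to compactness.

\begin{lemma}\label{frob}
If $\cR$ is not dense, then there are a ball $U\subset\Omega$, an open interval $\Lambda'\subset\Lambda$ and a smooth function $\varphi=\varphi(z)$ on $U$ such that $\nabla\varphi\neq0$ and $X_j\varphi=0$ in $U\times\Lambda'$ for all $j$.
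\end{lemma}

\begin{proof}
Take an open set disjoint from $\cR$. The dimension of the span of all the $X_I(p)$ is lower semicontinuous, so it is constant on the open subset where it is maximal. There the brackets define an involutive distribution of rank less than $N$. By the Frobenius theorem, this distribution has a local first integral $\varphi$ with $d\varphi\ne0$. Since it contains $\pa_\lambda$, the function $\varphi$ does not depend on $\lambda$.
\end{proof}

\begin{theorem}\label{smooth}
Assume {\rm a)} and {\rm b)}.
\begin{itemize}
\item[i)] Suppose that $\{\lambda:(z,\lambda)\in\cR\}$ is dense in $\Lambda$ for a.e.\ $z$. Then every bounded family of quasi-solutions in $U$ is precompact in $L^1_{loc}(U)$. In particular, this holds for entropy solutions with values in $J$ and sources bounded in $L^1$.
\item[ii)] Suppose that $\cR$ is not dense in $\Omega\times\Lambda$. Then on some ball there is a bounded sequence of classical solutions, with uniformly bounded sources, which is not precompact in $L^1_{loc}$.
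\end{itemize}
\end{theorem}

\begin{proof}
i) Let $(u_i)$ be a sequence from the family. Along a subsequence, $\chi_{u_i}$ converges weakly-$*$ to a function $\bar\chi$, which is non-increasing in $\lambda$. By Corollary \ref{besov} and the Kolmogorov--Riesz criterion, the convergence is strong in $L^1_{loc}$ on $\cR\cap(U\times\Lambda)$. Hence $\bar\chi\in\{0,1\}$ a.e.\ on that set.

For a.e.\ $z$, the monotone function $\bar\chi(z,\cdot)$ therefore takes only the values $0$ and $1$ almost everywhere on a dense open set. So it cannot lie in $(0,1)$ on an interval, and $\bar\chi=\chi_u$ for some $u$. Indicator functions which converge weakly to an indicator function converge strongly, and thus $u_i\to u$ in $L^1_{loc}$.

ii) Take $U$, $\Lambda'$ and $\varphi$ from Lemma \ref{frob}, with $U$ relatively compact in $\Omega$. For $\lambda_1<\lambda_2$ in $\Lambda'$ put
\[
u_i=\lambda_1+(\lambda_2-\lambda_1)\sin^2(i\varphi).
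\]
Then $\sigma_j(z,u_i)\cdot\nabla_xu_i=0$ and $\pa_tu_i+f(z,u_i)\cdot\nabla_xu_i=0$. So $u_i$ solves \eqref{eq} with the bounded source $(\Div_x\ff)(z,u_i)$. Since $\nabla\varphi\ne0$, no subsequence converges strongly.
\end{proof}

\begin{remark}
Condition c) implies the hypothesis of i). Indeed, suppose that $r(z,\cdot)=\infty$ on an interval. The vectors $\pa_\lambda^iX_j(z,\lambda)$, with $i\ge0$ and $0\le j\le n$, are brackets, so they span a proper subspace of $\R^{d+1}$. On a subinterval this subspace has constant dimension. It is stable under $\pa_\lambda$, and hence constant there. A vector $\xi\neq0$ orthogonal to it violates c) at $z$.
\end{remark}

For analytic coefficients the two parts of Theorem \ref{smooth} meet, and no source is needed in the counterexample.

\begin{theorem}\label{analytic}
Let $\Omega$ be connected, and let $\ff$ and the $\sigma_j$ be real analytic. The following are equivalent.
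\begin{itemize}
\item[i)] $r(p)<\infty$ for some $p\in\Omega\times\Lambda$.
\item[ii)] For all $U$ and $J$ and every compact $K\subset U$ there is $s>0$ with the following property. Every bounded family of quasi-solutions $u:U\to J$ satisfies $\|u(\cdot+y)-u\|_{L^1(K)}\le C|y|^s$ for small $y$, with a common constant $C$.
\item[iii)] For all $U$ and $J$, the entropy solutions $u:U\to J$ of \eqref{eq} with $g=0$ form a precompact subset of $L^1_{loc}(U)$.
\end{itemize}
\end{theorem}

\begin{proof}
i)$\Rightarrow$ii). Choose $N$ brackets which are independent at one point, and let $r$ bound their weights. Their determinant $P$ is analytic and not identically zero. Near each point, some directional derivative of $P$ of finite order does not vanish. The one-dimensional sublevel set estimate then gives, on a compact neighbourhood $K'$ of $K\times J$,
\[
\meas\{p\in K':|P(p)|<\kappa\}\le C\kappa^\theta,\qquad\kappa>0,
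\]
for some $\theta>0$.

Let $\chi=\chi_u$. By Cramer's rule, $|P|\,|\nabla\chi^h|\le C\sum_{|I|\le r}|X_I\chi^h|$. We also have $h|\nabla\chi^h|\le C$. Using the first bound and \eqref{main} where $|P|\ge\kappa$, and the second bound elsewhere, we obtain
\[
h\|\nabla\chi^h\|_{L^1(K')}\le C\bigl(\kappa^{-1}h^{1/r}+\kappa^\theta\bigr).
\]
Take $\kappa^{1+\theta}=h^{1/r}$. Lemma \ref{moll} ii) and the identity
\begin{equation}\label{layer}
|u(z+y)-u(z)|=\int_J|\chi_u(z+y,\lambda)-\chi_u(z,\lambda)|\,d\lambda
\end{equation}
give ii) with $s=\theta/(r(1+\theta))$.

ii)$\Rightarrow$iii). This follows from Lemma \ref{energy} and the Kolmogorov--Riesz criterion.

iii)$\Rightarrow$i). Suppose that $\cR$ is empty, and take $U$, $\Lambda'$ and $\varphi$ from Lemma \ref{frob}. We first find two classical solutions $v_1<v_2$ with $g=0$ and values in $\Lambda'$, on a smaller ball. Both come from the Cauchy--Kovalevskaya theorem.

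If $a$ vanishes identically in $U\times\Lambda'$, the equation is of first order, and we prescribe two different constants on a hyperplane $t=t_0$. Otherwise $\langle a(z_0,\lambda_0)e,e\rangle>0$ for some $(z_0,\lambda_0)\in U\times\Lambda'$ and $e\in\R^d$. On the hyperplane $\langle x-x_0,e\rangle=0$ we then prescribe two different constants close to $\lambda_0$, together with zero normal derivative. These Cauchy problems are non-characteristic near $z_0$.

Let $H$ be smooth. The function $H(\varphi)$ is annihilated by all the fields \eqref{fields}, so multiplication by it commutes with the operators in \eqref{chain} and \eqref{kin}. Multiply these identities for $v_1$ by $H(\varphi)$, multiply those for $v_2$ by $1-H(\varphi)$, and add. Now let $H$ tend boundedly and pointwise to the indicator function of $\{\tau:\sin(i\tau)>0\}$. The limiting identities say that
\[
u_i=\begin{cases}v_1&\text{where }\sin(i\varphi)>0,\\ v_2&\text{elsewhere}\end{cases}
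\]
is an entropy solution with $g=0$, where $b$ is taken from $v_1$ or $v_2$ accordingly and $m=|b|^2\delta_{u_i}$. The sequence $(u_i)$ converges weakly to $(v_1+v_2)/2$ and stays at distance $(v_2-v_1)/2$ from this limit. This contradicts iii).
\end{proof}

The next equation describes two-phase flow with total velocity $\mathbf v$ and gravity in the direction $\mathbf e$. Condition c) fails for it at every point, as one sees by taking $\xi_0=0$ and $\xi'$ orthogonal to $\mathbf v(x)$ and $\mathbf e$.

\begin{corollary}\label{twophase}
Let $d=3$ and let $\Omega$ be connected. Let $\mathbf e\ne0$ be a constant vector, and let $\mathbf v=\mathbf v(x)$, $g_1$ and $g_2$ be analytic, with $1,g_1',g_2'$ linearly independent. The equation
\[
\pa_tu+\Div_x\bigl(g_1(u)\mathbf v(x)+g_2(u)\mathbf e\bigr)=0
\]
has the properties {\rm ii)} and {\rm iii)} of Theorem \ref{analytic} if and only if
\[
\det\bigl(\mathbf e,\mathbf v,(\mathbf e\cdot\nabla)\mathbf v\bigr)\not\equiv0 .
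\]
\end{corollary}

\begin{proof}
Outside a discrete set of values of $\lambda$, the Wronskian $g_1''g_2'''-g_2''g_1'''$ does not vanish. There $\mathbf v$ and $\mathbf e$ are combinations of $\pa_\lambda X_0$ and $\pa_\lambda^2X_0$, with coefficients depending on $\lambda$. Hence the brackets span $\pa_t$, $\pa_\lambda$, $\mathbf v$, $\mathbf e$ and $[\mathbf e,\mathbf v]=(\mathbf e\cdot\nabla)\mathbf v$. This proves that the condition is sufficient.

If the determinant vanishes identically, then $\pa_t,\pa_\lambda,\mathbf v,\mathbf e$ span an involutive distribution of rank at most $4$ on some open set. By analyticity $\cR$ is either dense or empty, so it is empty.
\end{proof}

\section{Regularity of entropy solutions -- smooth coefficients}\label{sec:reg}

In this section we assume a) and b).

\begin{theorem}\label{reg}
Suppose that $r(p)\le r$ on $U\times J$. Let $u:U\to J$ be an entropy solution, and let $K\subset U'\Subset U$ with $K$ compact and $U'$ open.
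\begin{itemize}
\item[i)] For small $y\in\R^{d+1}$,
\[
\|u(\cdot+y)-u\|_{L^1(K)}\le C(1+\|g\|_{L^1(U)})\,|y|^{1/r}.
\]
\item[ii)] Let $e\in\R^{d+1}$ and $k\le r$. Suppose that, near $U\times J$, the vector $e$ is a combination of the $X_I$ with $|I|\le k$, with locally bounded coefficients. Then {\rm i)} holds with exponent $1/k$ for $y$ parallel to $e$.
\item[iii)] Suppose that $g\in L^\infty(U)$. There is $\theta>0$, depending only on $r$ and $d$, such that for every $k\in J$
\[
\|(u-k)_\pm\|_{L^\infty(K)}\le C\|(u-k)_\pm\|_{L^1(U')}^\theta .
\]
\end{itemize}
The constants do not depend on $u$, and in {\rm iii)} they depend on $g$ only through $\|g\|_{L^\infty}$. Parts {\rm i)} and {\rm ii)} also hold for bounded families of quasi-solutions.
\end{theorem}

\begin{proof}
Put $\chi=\chi_u$.

\smallskip
\noindent{\bf Step I.} Part i) follows from Lemma \ref{energy}, Corollary \ref{besov} and \eqref{layer}.

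For ii), take $\rho=|y|^{1/k}$ and $h=\rho^r$, and let $F$ be as in \eqref{approx}. All norms below are $L^1$ norms near $K\times J$, and $C$ includes the local mass of $\mu$. Corollary \ref{besov} gives $\|\chi-\chi_h\|\le C\rho$, so $\|\chi-F\|\le C\rho$. The hypothesis on $e$ gives $\|e\cdot\nabla F\|\le C\rho^{1-k}$. Hence
\[
\|\chi(\cdot+y)-\chi\|\le C\rho+C|y|\rho^{1-k}\le C|y|^{1/k}.
\]

\smallskip
\noindent{\bf Step II.} Let $0\le\phi\le1$ be smooth and supported in $\overline{U'}\times[\min J,\infty)$. Then $\phi\chi$ is supported in $\overline{U'}\times J$, and it satisfies a system of the form \eqref{sys}:
\begin{align*}
\Div(\phi\chi X_j)&=\phi\beta_j+\chi X_j\phi,\qquad j\ge1,\\
\Div(\phi\chi X_0)&=\phi\gamma_0+\chi X_0\phi-\sum_{j\ge1}\gamma_jX_j\phi+\sum_{j\ge1}\Div(\phi\gamma_jX_j).
\end{align*}
By Corollary \ref{besov} and the embedding $W^{1/(2r),1}(\R^N)\subset L^q(\R^N)$, where $q=q(r,d)>1$,
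\begin{equation}\label{sob}
\|\phi\chi\|_{L^q}\le C(1+\|\nabla\phi\|_{L^\infty})\,\mu(\operatorname{supp}\phi).
\end{equation}

\smallskip
\noindent{\bf Step III.} We prove iii) for the positive part. The negative part follows by replacing $u$ with $-u$. Let $0<\eps\le1$. Choose open sets $U'=U_0\supset U_1\supset\dots\supset K$ such that the distance from $U_{i+1}$ to the complement of $U_i$ is at least $c2^{-i}$. Put
\[
k_i=k+\eps(1-2^{-i}),\qquad A_i=\int_{U_i}(u-k_i)_+\,dz,\qquad S_i=U_i\times\{\lambda>k_i\}.
\]
On $S_{i+1}$ we have three bounds. The mass of $\chi$ is at most $A_i$. The mass of $\delta_u$ is at most $2^{i+1}A_i/\eps$, by Chebyshev's inequality. The mass of $m$ is at most $C4^iA_i$, by \eqref{cacc}. In view of \eqref{measures}, they give
\[
\mu(S_{i+1})\le C4^i\eps^{-1}A_i .
\]
Apply \eqref{sob} with $\phi$ equal to $1$ on $S_{i+2}$, supported in $S_{i+1}$, and such that $|\nabla\phi|\le C2^i/\eps$. We obtain
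\[
A_{i+2}\le\|\phi\chi\|_{L^q}^q\le\bigl(C8^i\eps^{-2}A_i\bigr)^q .
\]
Since $q>1$, it follows that $A_{2i}\to0$ whenever $A_0\le c\,\eps^{2q/(q-1)}$. In that case $u\le k+\eps$ a.e.\ on $K$. This proves iii) with $\theta=(q-1)/(2q)$ when $A_0\le c$. When $A_0>c$ the estimate is trivial, because $u$ takes values in $J$.
\end{proof}

Part iii) excludes thin spikes. Suppose that entropy solutions with values in $J$ and uniformly bounded sources converge in $L^1_{loc}$ to a function which is continuous in an open set. Then they converge locally uniformly in that set. To see this, apply iii) on small balls, with $k$ equal to the maximum or the minimum of the limit.

\begin{corollary}\label{examples}
\begin{itemize}
\item[i)] Suppose that \eqref{quant} holds for every $z\in U$, with $\lambda$ in a neighbourhood of $J$. Then Theorem \ref{reg} applies with $r=2+\lfloor1/(2\alpha)\rfloor$. In particular $1/r\ge2\alpha/(1+4\alpha)$.
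\item[ii)] Let $l\ge0$ be an integer. Bounded entropy solutions of the kinetic porous medium equation
\[
\pa_tu+v\cdot\nabla_yu=\Div_v(u^{2l}\nabla_vu)+g,
\]
for which {\rm c)} fails at every point, satisfy the estimate of Theorem \ref{reg} {\rm i)} with exponent $1/(l+3)$. The exponent in the variable $v$ is $1/(l+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
i) Let $M=\lfloor1/(2\alpha)\rfloor$. Suppose that a unit vector $\xi$ is orthogonal to $\pa_\lambda^iX_j(z,\lambda_0)$ for all $i\le M$ and $0\le j\le n$. Then $\mathcal L(z,\lambda,\xi)\le C|\lambda-\lambda_0|^{2(M+1)}$. By \eqref{quant} this forces $\alpha\le1/(2(M+1))$, which is false. So these brackets span $\R^{d+1}$, and their weights are at most $M+2$.

ii) The diffusion fields are $\lambda^l\pa_{v_j}$. After $l$ brackets with $\pa_\lambda$ we obtain $l!\,\pa_{v_j}$, of weight $l+1$. The bracket $[\pa_{v_j},X_0]=\pa_{y_j}$ then has weight $l+3$.
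\end{proof}

\section{Regularity of solutions -- rough flux}\label{sec:rough}

We now drop a) and b). Fix an integer $k\ge1$ and $0<\gamma\le1$, and assume instead:
\begin{itemize}
\item[a$'$)] $f\in L^\infty_{loc}(\Omega\times\Lambda;\R^d)$, and $\|f(\cdot+y)-f\|_{L^1(K)}\le C_K|y|^\gamma$ for compact $K$ and small $y\in\R^N$;
\item[b$'$)] the $\sigma_j$ are Lipschitz if $k=1$, and smooth if $k\ge2$.
\end{itemize}
Condition a$'$) with $\gamma=1$ covers every bounded $f\in BV$.

Definition \ref{quasi} still makes sense, and it is the natural one here. For smooth coefficients, the choice \eqref{measures} can be replaced by
\[
\gamma_0=g\delta_u,\qquad\gamma_{n+1}=m+\chi_u\Div_x\ff .
\]
The proof of Lemma \ref{energy} then bounds $\mu$ using only the local $L^1$ norms of $f$, $g$ and $\Div_x\ff$ and the Lipschitz norms of the $\sigma_j$. Consequently, if $\Div_x\ff$ is a measure on $\Omega\times\Lambda$, then strong limits of uniformly bounded entropy solutions for mollified coefficients are quasi-solutions. This is how weak solutions are constructed in \cite{EM}.

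Let $\mathcal Z$ be the finite set of brackets $X_I$ such that $|I|\le k$, the word $I$ does not contain the letter $0$, and $I\ne(n+1)$. These fields have no component along $\pa_\lambda$. For $\xi\in\R^{d+1}$ put
\[
V(z,\lambda)\xi=\bigl(\langle X_0,\xi\rangle,\ (\langle Z,\xi\rangle)_{Z\in\mathcal Z}\bigr).
\]
Then $|V\xi|^2\ge\mathcal L(z,\lambda,\xi)$, with equality if $k=1$.

\begin{theorem}\label{rough}
Assume {\rm a$'$)} and {\rm b$'$)}. Let $J'\subset\Lambda$ be a compact interval containing $J$ in its interior. Suppose that for a.e.\ $z\in U$, all $|\xi|=1$ and all $\delta>0$,
\begin{equation}\label{quantk}
\meas\{\lambda\in J':|V(z,\lambda)\xi|^2\le\delta\}\le C\delta^\alpha .
\end{equation}
Then every quasi-solution $u:U\to J$ satisfies, on compact sets $K\subset U$ and for small $y$,
\[
\|u(\cdot+y)-u\|_{L^2(K)}\le C|y|^s,\qquad s=\frac{\kappa\alpha}{2(1+\alpha)},\quad \kappa=\min\Bigl\{\frac\gamma3,\frac1k\Bigr\}.
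\]
The constant is uniform on bounded families.
\end{theorem}

\begin{proof}
Put $\chi=\chi_u$, $w=\chi^h$ and $G=h\nabla w$. Then $|G|+h|\nabla G|\le C$. Norms are taken over compact neighbourhoods of $K\times J'$, which may shrink from line to line. We show that $G$ is almost orthogonal to $X_0$ and to the fields in $\mathcal Z$, and then average in $\lambda$.

\smallskip
\noindent{\bf Step I.} For $Z\in\mathcal Z$,
\begin{equation}\label{Z}
\|Z\cdot G\|_{L^1}\le Ch^{1/k}.
\end{equation}
If $k=1$, this follows from Lemma \ref{moll} i) and the first equations in \eqref{sys}. If $k\ge2$, it is \eqref{main} for the system in which $X_0$ and all the $\gamma_j$ are replaced by zero.

\smallskip
\noindent{\bf Step II.} We prove that
\begin{equation}\label{X0}
\|X_0\cdot G\|_{L^1}\le Ch^{\gamma/3}.
\end{equation}
Mollify the last equation in \eqref{sys}. By \eqref{fried} and a$'$), the commutator on the left-hand side has $L^1$ norm at most $Ch^{\gamma-1}$. By Lemma \ref{moll} i), those on the right-hand side are bounded in $L^1$. Hence
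\begin{equation}\label{molleq}
\Bigl\|X_0\cdot G-\sum_{j\ge1}hX_j\gamma_j^h\Bigr\|_{L^1}\le Ch^\gamma .
\end{equation}

Let $\ell=h^{2/3}$. For $\tau$ in the unit ball of $\R^{n+1}$, define
\[
P_\tau(p)=p+\ell\sum_{j\ge1}\tau_jX_j(p).
\]
These maps are uniformly bi-Lipschitz. Let $\psi$ be a smooth probability density supported in that ball, and put $\mathcal Av=\int\psi(\tau)\,v\circ P_\tau\,d\tau$. The operator $\mathcal A$ is bounded in $L^1$. For smooth $v$,
\begin{equation}\label{Ptau}
\pa_{\tau_j}(v\circ P_\tau)=\ell\,(X_jv)\circ P_\tau+O\bigl(\ell^2|\nabla v|\circ P_\tau\bigr).
\end{equation}
Take $v=\gamma_j^h$ and integrate by parts in $\tau$. Since $\|\gamma_j^h\|_{L^1}+h\|\nabla\gamma_j^h\|_{L^1}\le C$, we get
\[
\|\mathcal A(hX_j\gamma_j^h)\|_{L^1}\le C(h/\ell+\ell).
\]
Together with \eqref{molleq}, this gives $\|\mathcal A(X_0\cdot G)\|_{L^1}\le Ch^{\gamma/3}$.

It remains to remove $\mathcal A$. The components of $G$ are convolutions of $\chi$ with kernels of the type in Lemma \ref{moll} i). Therefore $\|X_jG\|_{L^1}\le C$ for $j\ge1$. Integrating \eqref{Ptau} with $v=G$ along the segment from $0$ to $\tau$, we find
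\[
\|G\circ P_\tau-G\|_{L^1}\le C(\ell+\ell^2/h)\le Ch^{1/3}.
\]
By a$'$), we have $\|f-f_\ell\|_{L^1}+\ell\|\nabla f_\ell\|_{L^1}\le C\ell^\gamma$, and so $\|X_0\circ P_\tau-X_0\|_{L^1}\le C\ell^\gamma$. As $G$ and $X_0$ are bounded, it follows that
\[
\|\mathcal A(X_0\cdot G)-X_0\cdot G\|_{L^1}\le Ch^{\gamma/3},
\]
and \eqref{X0} is proved.

\smallskip
\noindent{\bf Step III.} The function $V\,h\nabla_zw$ is bounded, so \eqref{Z} and \eqref{X0} give
\[
\|V\,h\nabla_zw\|_{L^2}^2\le Ch^\kappa .
\]
Cover a neighbourhood of $K$ by a grid of cubes $Q\subset\R^{d+1}$ of side $R=h^{1/2}$. Let $\zeta_Q$ be a smooth partition of unity, with $\zeta_Q$ supported in $2Q$ and $|\nabla\zeta_Q|\le C/R$. By a$'$), b$'$) and averaging over the choice of points, there are $z_Q\in2Q$ at which \eqref{quantk} holds and such that
\[
\sum_Q\int_{2Q\times J'}|V(z,\lambda)-V(z_Q,\lambda)|\,dz\,d\lambda\le CR^\gamma .
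\]
Put $w_Q=\zeta_Qw$. With norms in $L^2(\R^{d+1}\times J')$, we then have
\[
\sum_Q\|h\nabla_zw_Q\|^2\le C,\qquad
\sum_Q\|V(z_Q,\cdot)\,h\nabla_zw_Q\|^2\le C\Bigl(h^\kappa+R^\gamma+\frac{h^2}{R^2}\Bigr)\le Ch^\kappa .
\]

Take the Fourier transform of $w_Q$ in $z$. For each frequency $\xi$, split $J'$ according to whether or not $|V(z_Q,\lambda)\xi|^2\le\delta|\xi|^2$. The Cauchy--Schwarz inequality, \eqref{quantk} and Plancherel's theorem give
\[
\Bigl\|h\nabla_z\int_{J'}w_Q\,d\lambda\Bigr\|_{L^2}^2\le C\delta^\alpha\|h\nabla_zw_Q\|^2+C\delta^{-1}\|V(z_Q,\cdot)\,h\nabla_zw_Q\|^2 .
\]
Sum over $Q$, using the bounded overlap of the cubes $2Q$, and take $\delta=h^{\kappa/(1+\alpha)}$. This yields
\[
\Bigl\|h\nabla_z\int_{J'}w\,d\lambda\Bigr\|_{L^2}\le Ch^s .
\]
For small $h$, the function $\int_{J'}w\,d\lambda$ differs by a constant from the mollification of $u$ at scale $h$ whose kernel is the $z$-marginal of $\vartheta*\vartheta$. Lemma \ref{moll} ii), applied in $\R^{d+1}$, completes the proof.
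\end{proof}

We end with some comments on the limits of these results.

\begin{remark}\label{final}
i) For quasi-solutions, the exponent $1/r$ is attained for every $r\ge2$. Let $d=n=1$, $\ff=0$ and $\sigma_1=\lambda^{r-1}$, so that $\max_p r(p)=r$. The functions $u_\rho=\rho\sin(x/\rho^r)$ form a bounded family of quasi-solutions, because $u_\rho^{r-1}\pa_xu_\rho$ is bounded. A translation by $\pi\rho^r$ changes $u_\rho$ by an amount of order $\rho$ in $L^1_{loc}$. For Burgers' equation we have $r=3$, and the exponent $1/3$ is optimal among weak solutions with finite entropy production \cite{DW,GP}.

ii) Entropy solutions can be more regular than quasi-solutions. Ole\u{\i}nik's $BV$ bound and the estimates of \cite{Gess} for the porous medium equation are examples. We do not determine the optimal exponent for them.

iii) The bracket condition does not imply continuity, even without convection. Let $d=2$, $n=1$, $\ff=0$ and $X_1=\pa_{x_1}+\lambda x_1\pa_{x_2}$. Then $[X_1,[\pa_\lambda,X_1]]=\pa_{x_2}$, so $r(p)\le3$. Since $X_1(x_2-\lambda x_1^2/2)=0$, the function
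\[
u=\max\bigl\{-1,\min\{1,2x_2/x_1^2\}\bigr\}
\]
is an entropy solution with $b=0$ and $m=0$. It is discontinuous at $x=0$.

iv) For smooth coefficients which are not analytic, Theorem \ref{smooth} leaves one case open. This is the case in which $\cR$ is dense, but its vertical slices fail to be dense over a set of points $z$ of positive measure.
\end{remark}

\end{document}
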